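\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Degrees in the theorem of Br\"ocker and Scheiderer]
{On the degrees in the theorem of Br\"ocker and Scheiderer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"ocker and Scheiderer proved that a system of strict polynomial
inequalities in $d$ variables is equivalent to a system of $d$ strict
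inequalities, and a system of non-strict inequalities to one of $d(d+1)/2$.
We study how large the degrees of the new polynomials have to be, in terms of
the sum $\Delta$ of the given degrees.

For strict inequalities and fixed $d$ the answer is $\Delta^{1+o(1)}$. For
non-strict inequalities degree $\Delta^{O(d\log^2d)}$ is always sufficient,
and degree of order $\Delta^{d-1}$ is sometimes necessary. We also determine,
in every fixed dimension and up to a factor $k^{o(1)}$, how many polynomials of
degree $k$ are needed to describe a polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

For polynomials $f_1,\dots,f_m\in\R[x_1,\dots,x_d]$ consider the basic open and
the basic closed semi-algebraic set
\begin{align*}
 \cP^\circ(f_1,\dots,f_m)&:=\{x\in\R^d: f_1(x)>0,\dots,f_m(x)>0\},\\
 \cP(f_1,\dots,f_m)&:=\{x\in\R^d: f_1(x)\ge0,\dots,f_m(x)\ge0\}.
\end{align*}
The theorem of Br\"ocker and Scheiderer (see \cite{Br}, \cite{Sch}, \cite{Ma}
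and the books \cite{ABR}, \cite{BCR}) says that, however large $m$ is, the
first set can be written as $\cP^\circ(p_1,\dots,p_d)$ and the second one as
$\cP(p_1,\dots,p_{d(d+1)/2})$. Neither number can be lowered. The theorem does
not tell us what the shorter description costs in terms of degrees.

Since the theorem holds over all real closed fields, some degree bound
independent of the coefficients exists for model-theoretic reasons
(cf.~\cite[Section 1]{ABey}). The closest earlier work on such bounds is the
quantitative proof of Bur\'esi and Mah\'e \cite{BM}. We know it only through
its citations and therefore make no numerical comparison with it. We are not
aware of an earlier bound that is almost linear in the open case or singly
exponential in the closed case, nor of a superlinear lower bound.

Much of the later work concerns polyhedra. Bernig \cite{Be} described every
convex polygon by two inequalities. Gr\"otschel and Henk \cite{GH} constructed
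at most $d^d$ polynomials for a simple $d$-polytope. They asked which degrees
suffice to represent a given semi-algebraic set, and how many polynomials of
degree $k$ are needed for a polyhedron. The number of polynomials was reduced
to $2d$ for all polyhedra by Bosse, Gr\"otschel and Henk \cite{BGH}, to $d$ for
simple polytopes by Averkov and Henk \cite{AH}, and to $d$ for all polyhedra
by Averkov and Br\"ocker \cite{ABr}; see \cite{Av} for other special sets.
These constructions give no degree bound in terms of the dimension and the
number of facets. For $m$-gons, Averkov and Bey \cite{ABey} showed that
$(1+o(1))m/k$ polynomials of degree $k$ suffice if $k\le m/\log m$. They
asked what happens for larger $k$, and noted that nothing comparable seemed to
be available for $d\ge3$.

The purpose of this paper is to estimate the degrees for arbitrary basic sets.
We measure them as follows.

\begin{definition}
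Let $D(d,\Delta)$ be the least integer $D$ such that every set
$\cP^\circ(f_1,\dots,f_m)\subset\R^d$ with $\sum_i\deg f_i\le\Delta$ equals
$\cP^\circ(p_1,\dots,p_d)$ for some polynomials $p_i$ of degree at most $D$.
Let $\overline D(d,\Delta)$ be defined in the same way for the sets
$\cP(f_1,\dots,f_m)$ and their representations $\cP(p_1,\dots,p_{d(d+1)/2})$.
\end{definition}

All logarithms are to the base $2$, the constants hidden in $O(\cdot)$ are
absolute, and $C$ denotes a sufficiently large absolute constant. For
$\Delta\ge4$ put
\[
   \omega(d,\Delta):=2^{\,C\,d\,\log^2(d\log\Delta)}.
\]
Thus $\omega(d,\Delta)=\Delta^{o(1)}$ for fixed $d$. In the open case the
reduction to $d$ inequalities turns out to cost almost nothing.

\begin{theorem}\label{thm:open}
For $d\ge1$ and $\Delta\ge4$ we have
\[
   \Delta/d\;\le\;D(d,\Delta)\;\le\;\Delta\cdot\omega(d,\Delta).
\]
\end{theorem}

In particular, the interior of an $m$-gon can be described by two polynomials
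of degree $m^{1+o(1)}$. In the closed case the degrees are still polynomial in
$\Delta$, but the exponent has to grow with the dimension. We determine it up
to a factor $O(\log^2d)$.

\begin{theorem}\label{thm:closed}
For $d\ge2$ and $\Delta\ge4$ we have
\[
   \left\lfloor\frac{\Delta}{9d^2}\right\rfloor^{d-1}
   \;\le\;\overline D(d,\Delta)\;\le\;\Delta^{C\,d\log^2d}.
\]
More precisely, for every $n\ge1$ there is a set defined by $d(d+1)/2+1$
non-strict inequalities of degree at most $9n$ such that each of its
representations by $d(d+1)/2$ non-strict inequalities contains a polynomial of
degree at least $n^{d-1}$.
\end{theorem}

The growth of the exponent disappears if we allow about four times as many
inequalities, and it does not occur for polyhedra.

\begin{theorem}\label{thm:more}
Let $d\ge1$.
\begin{enumerate}
\item[{\rm i)}] Every set $\cP(f_1,\dots,f_m)\subset\R^d$ with
$\sum_i\deg f_i\le\Delta$, $\Delta\ge4$, can be described by $2d^2$ non-strict
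inequalities of degree at most $\Delta^3\,\omega(d,\Delta)$.
\item[{\rm ii)}] Every intersection of at most $m$ closed halfspaces in $\R^d$,
$m\ge4$, can be described by $d(d+1)/2+1$ non-strict inequalities of degree at
most $m\,\omega(d,m)$.
\end{enumerate}
\end{theorem}

In fixed dimension, part ii) answers the question of Gr\"otschel and Henk on
polynomials of degree $k$ up to a factor $k^{o(1)}$.

\begin{corollary}\label{cor:tradeoff}
For $d\ge1$ and $0<\eps<1$ there is a constant $c(d,\eps)$ with the following
property. For every $d$-dimensional polyhedron $P\subset\R^d$ with $m$ facets
and every $k\ge1$, the least number $l$ of polynomials of degree at most $k$
with $P=\cP(p_1,\dots,p_l)$ satisfies
\[
   \frac mk\;\le\;l\;\le\;c(d,\eps)\Bigl(1+\frac m{k^{1-\eps}}\Bigr).
\]
\end{corollary}

From the classical proofs \cite{Br}, \cite{Ma} we take the Pfister form
attached to the given polynomials, and the count of unknowns and equations
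that underlies the theorem of Tsen and Lang \cite{La}. By itself this count
describes a set only up to a subset of smaller dimension. Our main new step is
to carry out the count modulo a space of polynomials that are already known to
be small. Each application lowers the codimension of this space by a constant
factor, so logarithmically many applications remove the exceptional set.

This is done in Section 2. Theorems \ref{thm:open} and \ref{thm:closed} are
proved in Sections 3 and 4. Section 5 contains the proofs of Theorem
\ref{thm:more} and Corollary \ref{cor:tradeoff}, and Section 6 lists some
questions that remain open.

\section{Polynomials and quadratic forms}

It is convenient to work on the unit sphere $\Sp\subset\R^{d+1}$, where all
polynomials are bounded. For even $N\ge0$ let $V_N$ be the space of real
homogeneous polynomials of degree $N$ in $x_0,\dots,x_d$, regarded as functions
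on $\Sp$. Then $1\in V_N\subset V_{N+2}$ and $\dim V_N\le(N+1)^d$. By a
{\em form} we mean an element of some $V_N$, and its degree is the least such
$N$. The {\em size} of a system of forms $f=(f_1,\dots,f_m)$ is
$\sum_i\deg f_i$, and we write
\[
   \pi_f:=f_1\cdots f_m.
\]
The notations $f>0$ and $f\ge0$ refer to all members of the system.

Polynomials on $\R^d$ whose degrees sum to at most $\Delta$ can be homogenized
to a system of forms of size at most $2\Delta$. Conversely, we may put $x_0=1$
in a form. Both operations preserve the signs at corresponding points, so it
suffices to prove our upper bounds for forms. The letters $c,K,K'$ stand for
positive constants which may depend on all the data and may change from line
to line. They never affect a degree.

We begin with a count of monomials. For $L=1$ it is a well-known weak version of
Macaulay's bound on the growth of Hilbert functions. By $\R[t]_n$ we denote the
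homogeneous polynomials of degree $n$ in $t_0,\dots,t_e$.

\begin{lemma}\label{lem:count}
Let $L,N\ge1$, let $U\subset\R[t]_N$ be a subspace of codimension $h$, and let
$n\ge LN+(L-1)(e+1)$. Then the products $p^Lp'$ with $p\in U$ and
$p'\in\R[t]_{n-LN}$ span a subspace of $\R[t]_n$ of codimension at most
$(n/N)^e\,h$.
\end{lemma}

\begin{proof}
Fix a monomial order. Let $E_N$ be the set of the $h$ exponent vectors of
degree $N$ that are not leading exponents of elements of $U$. For $l\ge N$ let
$E_l$ consist of all $\beta$ with $|\beta|=l$ such that every $\beta'\le\beta$
with $|\beta'|=N$ lies in $E_N$; here $\le$ is meant componentwise. Lowering a
positive entry of an element of $E_{l+1}$ by one gives an element of $E_l$.
Hence
\[
 (l+1)\,\#E_{l+1}=\sum_{\gamma\in E_{l+1}}\sum_{i=0}^e\gamma_i
 \le\sum_{\beta\in E_l}\sum_{i=0}^e(\beta_i+1)=(l+e+1)\,\#E_l,
\]
and so $\#E_l\le h\prod_{i=1}^e\frac{l+i}{N+i}\le(l/N)^eh$.

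Suppose that $\gamma$, $|\gamma|=n$, is not a leading exponent of the span in
question. Write $\gamma=L\beta+\eta$ with $\eta\in\{0,\dots,L-1\}^{e+1}$. Then
$N\le|\beta|\le n/L$ and $\beta\in E_{|\beta|}$. Since $|\eta|\equiv n$ modulo
$L$, there are at most $L^e$ choices for $\eta$, and each of them determines
$|\beta|$. So there are at most $L^e(n/(LN))^eh$ such $\gamma$.
\end{proof}

For the rest of this section let $f=(f_1,\dots,f_k)$, $k\ge2$, be a system of
size at most $\delta$, where $\delta$ is even, and let $\pi=\pi_f$. For
$\alpha\in\{0,1\}^k$ put $u_\alpha=\prod_if_i^{\alpha_i}\in V_\delta$. For even
$M$ we consider the convex cone
\[
 \cC_M:=\Bigl\{\sum_{\alpha\ne0}s_\alpha u_\alpha:\
        s_\alpha\in V_M,\ s_\alpha\ge0\text{ on }\Sp\Bigr\}.
\]
Note that the term $\alpha=0$ is excluded. We want to show that for large $k$
the cone nevertheless contains a function which is positive wherever
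$\pi\ne0$. A product $u_\alpha u_\beta$ equals
$u_{\min(\alpha,\beta)}^2u_\gamma$ with $\gamma\equiv\alpha+\beta$ modulo $2$,
and therefore
\begin{equation}\label{eq:prod}
   u_\alpha u_\beta\in\cC_{2\delta}\quad\text{for }\alpha\ne\beta.
\end{equation}
For a vector $z=(z_\alpha)$ of $2^k$ complex valued functions on $\Sp$ let
\[
   q(z):=\sum_\alpha u_\alpha z_\alpha^2,\qquad
   |z|^2:=\sum_\alpha|z_\alpha|^2 .
\]

\begin{lemma}\label{lem:ineq}
Let $z_\alpha\in V_n\otimes\C$ for all $\alpha$. Then there exist
$F\in\cC_{4n+8\delta}$ and $K>0$ such that
\[
   \pi^6|z|^4\le F+K\,|q(z)|^2\quad\text{on }\Sp.
\]
\end{lemma}

\begin{proof}
Call a real function $\varphi$ on $\Sp$ {\em controlled} if
$\varphi^2\le F+K|q(z)|^2$ for some $F\in\cC_{4n+8\delta}$ and some $K$. Sums
of controlled functions are controlled, and so are their products with bounded
functions. We have to show that $\pi^3|z|^2$ is controlled.

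Let $y_\alpha=u_\alpha|z_\alpha|^2$ and $\sigma=\sum_\alpha y_\alpha$. By
\eqref{eq:prod} and Lagrange's identity
\[
  \sigma^2-|q(z)|^2
  =2\sum_{\alpha\ne\beta}u_\alpha u_\beta\,
   \bigl(\operatorname{Im}z_\alpha\overline{z}_\beta\bigr)^2,
\]
the function $\sigma$ is controlled. Now fix $\alpha\ne\beta$ and put
$u=u_\alpha u_\beta$, $v=y_\alpha+y_\beta$ and $w=\sigma-v$. Again by
\eqref{eq:prod},
\[
  uvw=\sum_{\gamma\ne\alpha,\beta}|z_\gamma|^2
  \bigl(u_\alpha^2|z_\alpha|^2\,u_\beta u_\gamma
       +u_\beta^2|z_\beta|^2\,u_\alpha u_\gamma\bigr)\in\cC_{4n+4\delta}.
\]
Since $\sigma^2=(v-w)^2+4vw$ and $1+u+u^2>0$, we get
\[
  u^2(v-w)^2+(1+u^2)u\,\sigma^2=(1+u+u^2)(v-w)^2\,u+4(1+u^2)\,uvw
  \in\cC_{4n+8\delta}.
\]
Here $(1+u^2)u$ is bounded and $\sigma$ is controlled. Hence
$u(v-w)=u(2v-\sigma)$ is controlled, and so is $uv$. As $\pi^2$ is the product
of $u$ and a form, $\pi^2(y_\alpha+y_\beta)$ is controlled for all
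$\alpha\ne\beta$. For three distinct indices we have
$2y_\alpha=(y_\alpha+y_\beta)+(y_\alpha+y_\gamma)-(y_\beta+y_\gamma)$.
Therefore each $\pi^2y_\alpha$ is controlled, hence so is each
$\pi^3|z_\alpha|^2$, and we may sum over $\alpha$.
\end{proof}

For closed sets we shall have to work on subvarieties, which may be singular
and reducible. All we need to know about them is contained in the following
notion.

\begin{definition}
Let $1\le e\le d$ and $\rho\ge1$. A set $X\subset\Sp$ is of {\em type
$(e,\rho)$} if there are $d-e$ non-constant real homogeneous polynomials
vanishing on $X$ such that the product of their degrees is at most $\rho$ and
their common zero set in $\PP^d(\C)$ has dimension $e$.
\end{definition}

The sphere itself is of type $(d,1)$, and this is the only case needed for
Theorem \ref{thm:open}.

\begin{proposition}\label{prop:positive}
Let $X$ be of type $(e,\rho)$, let $e<k\le d+1$, and let $\delta\ge2(\rho+d)$.
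Then there exist positive even integers $j,M$ with
\[
   j\delta\le M\le196\,d\,\rho^{1/(k-e)}\,\delta\log\delta
\]
and an $F\in\cC_M$ such that $F\ge\pi^j$ on $X$.
\end{proposition}

\begin{proof}
Let $\Lambda=2^J$ be the least power of two with $\Lambda^{k-e}\ge2\rho$, so
that $2\le\Lambda\le4\rho^{1/(k-e)}$. Put
\[
  R=\lceil6d\log\delta\rceil,\quad M=7\Lambda R\delta,\quad N=4d\delta,\quad
  N_i=2^i(N+\delta)-\delta .
\]
Then $N_0=N$ and $N_{i+1}=2N_i+\delta$. Since $\delta\ge4$, we have
$12d\le R\le7d\log\delta$, and $M$ satisfies the stated upper bound. For even
integers $L\ge2$ and $j,n\ge0$ let
\[
  W(L,j,n):=\{p\in V_n:\ \pi^jp^L\le F\text{ on $X$ for some }F\in\cC_M\}.
\]
In view of $(p+p')^L\le2^L(p^L+p'^L)$ this is a linear subspace of $V_n$. It
contains all elements of $V_n$ that vanish on $X$, and it increases with $j$,
because $\pi$ is bounded. Let $h(L,j,n)$ be its codimension. We compare these
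codimensions in two opposite directions.

\begin{claim}\label{claim:root}
If $(j+3L+2)\delta+2Ln\le M$, then
\[
   h(2L,j+3L,n)\le2^{-k}\,h(L,j,2n+\delta).
\]
\end{claim}

Let $T$ be a complement of $W(2L,j+3L,n)$ in $V_n$, and consider vectors $z$
with all $z_\alpha\in T\otimes\C$. The condition
\begin{equation}\label{eq:small}
   q(z)\in W(L,j,2n+\delta)\otimes\C
\end{equation}
consists of $h(L,j,2n+\delta)$ homogeneous quadratic equations in $2^k\dim T$
complex unknowns. If the claim fails, there are more unknowns than equations,
and so there is a solution $z\ne0$.

Put $G=\pi^6|z|^4$ and $l=L/2$. Lemma \ref{lem:ineq} gives
$G\le F+K|q(z)|^2$ with $F\in\cC_{4n+8\delta}$. By distinguishing whether or not
$K|q(z)|^2\le G/2$, we see that $KG^{l-1}|q(z)|^2\le G^l/2+K'|q(z)|^L$.
Multiplying the first inequality by $\pi^jG^{l-1}$, we thus obtain
\[
  \pi^{j+3L}|z|^{2L}=\pi^jG^l\le2\pi^jG^{l-1}F+2K'\pi^j|q(z)|^L .
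\]
The first summand on the right lies in $\cC_M$, since
\[
  j\delta+(l-1)(6\delta+4n)+4n+8\delta=(j+3L+2)\delta+2Ln\le M.
\]
By \eqref{eq:small}, applied to the real and imaginary parts of $q(z)$, the
second summand is bounded from above on $X$ by an element of $\cC_M$. Hence the
real and imaginary parts of all $z_\alpha$ lie in $W(2L,j+3L,n)\cap T=\{0\}$.
This contradiction proves Claim \ref{claim:root}.

\begin{claim}\label{claim:power}
For all even $j\ge0$ we have
$h(2,j,N_J)\le\sqrt2\,\rho\,\Lambda^e\,h(2\Lambda,j,N)$.
\end{claim}

Let $P_1,\dots,P_{d-e}$ be polynomials which show that $X$ is of type
$(e,\rho)$. Choose real homogeneous linear polynomials $t_0,\dots,t_e$ such that
the $P_i$ and the $t_i$ together have no common zero in $\PP^d(\C)$. They form
a regular sequence, and the quotient of $\R[x_0,\dots,x_d]$ by the ideal they
generate has a homogeneous basis $b_1,\dots,b_r$ with
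\[
  r=\prod_i\deg P_i\le\rho,\qquad \deg b_\nu\le\sum_i(\deg P_i-1)\le\rho-1.
\]
Modulo the $P_i$, the $b_\nu$ generate the polynomial ring as a module over
$\R[t]$. So every element of $V_{N_J}$ agrees on $X$ with a sum
$\sum_\nu b_\nu p_\nu$, where $p_\nu\in\R[t]_{n_\nu}$ and
\[
  n_\nu=N_J-\deg b_\nu\ge\Lambda N+(\Lambda-1)\delta-\rho+1
  \ge\Lambda N+(\Lambda-1)(e+1).
\]
The space $U=W(2\Lambda,j,N)\cap\R[t]_N$ has codimension at most
$h(2\Lambda,j,N)$ in $\R[t]_N$. For $p\in U$ and
$p'\in\R[t]_{n_\nu-\Lambda N}$ we have
$\pi^j(b_\nu p^\Lambda p')^2\le K\pi^jp^{2\Lambda}$, and hence
$b_\nu p^\Lambda p'\in W(2,j,N_J)$. By Lemma \ref{lem:count},
\[
  h(2,j,N_J)\le\rho\,(N_J/N)^e\,h(2\Lambda,j,N).
\]
Since $(N_J/N)^e\le\Lambda^e(1+\frac1{4d})^d\le\sqrt2\,\Lambda^e$, this proves
Claim \ref{claim:power}.

\smallskip
Now let $h_s=h(2\Lambda,6\Lambda s,N)$. For $0\le s<R$ and $j=6\Lambda s$ we
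apply Claim \ref{claim:root} $J$ times, passing through the triples
\[
  (2,j,N_J),\quad(4,j+6,N_{J-1}),\quad\dots,\quad
  (2\Lambda,j+6(\Lambda-1),N_0).
\]
In each step the left hand side of its hypothesis is at most
$6\Lambda R\delta+2\Lambda(N+\delta)$, which is at most $M$ because $R\ge12d$.
Together with Claim \ref{claim:power} we find
\[
  h_{s+1}\le\Lambda^{-k}\,h(2,j,N_J)\le\sqrt2\,\rho\,\Lambda^{e-k}\,h_s
  \le h_s/\sqrt2 .
\]
As $h_0\le(N+1)^d<\delta^{3d}\le2^{R/2}$, it follows that $h_R=0$. In
particular $1\in W(2\Lambda,6\Lambda R,N)$, which is the assertion with
$j=6\Lambda R$.
\end{proof}

\section{Proof of Theorem \ref{thm:open}}

Let $f$ and $g$ be systems of forms, let $X\subset\Sp$ and $\Gamma\ge1$. We call
$g$ a {\em $\Gamma$-reduction of $f$ on $X$} if, for some $c>0$,
\begin{enumerate}
\item[(R1)] $g(x)>0$ implies $f(x)>0$ for all $x\in X$,
\item[(R2)] $f(x)\ge0$ implies $g(x)\ge0$ and $\pi_g(x)\ge c\,\pi_f(x)^\Gamma$
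for all $x\in\Sp$.
\end{enumerate}
These conditions remain true if $\Gamma$ is increased. A $\Gamma'$-reduction of
a $\Gamma$-reduction is a $\Gamma\Gamma'$-reduction. If we split $f$ into blocks
and replace some of them by $\Gamma$-reductions, we obtain a $\Gamma$-reduction
of $f$.

The next lemma removes one inequality. Its proof imitates, on the level of
signs, Pfister's theorem on the pure subform.

\begin{lemma}\label{lem:step}
Let $X$ be of type $(e,\rho)$ and let $e<k\le d+1$. Let $f=(f_1,\dots,f_k)$
have size at most $\delta$, where $\delta\ge2(\rho+d)$ is even, and let
$\Gamma=400\,d^2\rho^{1/(k-e)}\log\delta$. Then $f$ has a $\Gamma$-reduction on
$X$ which consists of $k-1$ forms and has size at most $\Gamma\delta$.
\end{lemma}

\begin{proof}
Take $j$, $M$ and $F=\sum_{\alpha\ne0}s_\alpha u_\alpha$ from Proposition
\ref{prop:positive}. After adding a small multiple of $\pi^j$ to every
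$s_\alpha$, we have $s_\alpha\ge c\pi^j$ on $\Sp$, and still $s_\alpha\in V_M$
and $F\ge0$ on $X$. Let $a_i$ be the sum of those terms $s_\alpha u_\alpha$ for
which the last non-zero entry of $\alpha$ is the $i$-th one. Thus
$F=a_1+\dots+a_k$. Put
\[
   g_i=(a_1+\dots+a_i)\,a_{i+1},\qquad1\le i\le k-1 .
\]
The size of $g$ is at most $d(2M+2\delta)\le\Gamma\delta$.

Suppose that $g>0$ at a point of $X$. Two numbers with positive product and
non-negative sum are both positive. Starting from $F\ge0$ and using
$g_{k-1},\dots,g_1$ in turn, we see that all $a_i$ are positive at this point.
Now $a_i$ is the product of $f_i$ and a form which is non-negative wherever
$f_1,\dots,f_{i-1}$ are. By induction on $i$, all $f_i$ are positive. This is
(R1).

Where $f\ge0$ we have $f_i\ge c\pi$, hence $a_i\ge c\pi^{j+1}$ and
$g_i\ge c\pi^{2j+2}$. Since $d(2j+2)\le\Gamma$, this gives (R2).
\end{proof}

Before iterating the lemma we make the number of inequalities logarithmic. For
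polygons, products chosen by a parity condition were used in this way in
\cite{ABey}.

\begin{lemma}\label{lem:parity}
Let $f=(f_1,\dots,f_m)$ have size at most $\Delta$, $\Delta\ge2$, and let
$r=\lceil(d+1)\log(2\Delta+1)\rceil$. Then $f$ has a $2r$-reduction on $\Sp$
which consists of $r$ forms and has size at most $2r\Delta$.
\end{lemma}

\begin{proof}
Every sign vector of $f$ without zero entries occurs in the affine chart
$x_0=1$. So the number of these sign vectors is at most the number of connected
components of $\{(x,y)\in\R^d\times\R: y\,\pi_f(1,x)=1\}$. By the theorem of
Milnor and Thom \cite{Mi}, this is at most $(\Delta+1)(2\Delta+1)^d<2^r$.

A random subset of $\{1,\dots,m\}$ meets a given non-empty set in an odd number
of elements with probability $1/2$. Hence there are subsets $I_1,\dots,I_r$
such that each of our sign vectors, except the positive one, has an odd number
of negative entries in some $I_\nu$. The forms
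\[
   g_\nu=\prod_{i\in I_\nu}f_i\prod_{i\notin I_\nu}f_i^2,\qquad1\le\nu\le r,
\]
satisfy (R1), and $g_\nu\ge c\pi_f^2$ wherever $f\ge0$.
\end{proof}

\begin{proposition}\label{prop:reduce}
Let $X$ be of type $(e,\rho)$, let $f$ be a system of size at most $\Delta$,
$\Delta\ge2$, and let $\lambda=d\log(2d\Delta\rho)$. Then there is a system
$g=(g_1,\dots,g_e)$ of forms of degree at most
\[
   \Delta\,\rho^{\,2+\log d}\,\lambda^{O(d\log\lambda)}
\]
with the following properties.
\begin{enumerate}
\item[{\rm i)}] For $x\in X$ we have $g(x)>0$ if and only if $f(x)>0$.
\item[{\rm ii)}] If $x\in\Sp$ and $f(x)\ge0$, then $g(x)\ge0$.
\item[{\rm iii)}] If $x\in X$, $\pi_f(x)\ne0$ and some $f_i(x)$ is negative,
then some $g_\nu(x)$ is negative.
\end{enumerate}
\end{proposition}

\begin{proof}
First we apply Lemma \ref{lem:parity} and get $r$ forms, where
$d<r=O(\lambda)$. Then we proceed in rounds. As long as there are $r'>d$ forms,
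we choose $\lfloor r'/(d+1)\rfloor$ disjoint blocks of $d+1$ forms and apply
Lemma \ref{lem:step}, on the whole sphere, to each block. This removes at least
$r'/(2d+2)$ forms, so after $O(d\log\lambda)$ rounds exactly $d$ forms are
left. In $d-e$ further rounds we apply Lemma \ref{lem:step} on $X$ with
$k=d,d-1,\dots,e+1$. Altogether there are $T=O(d\log\lambda)$ rounds.

Number the rounds by $0\le t<T$. Put $\rho_t=1$ for the rounds of the first
kind and $\rho_t=\rho^{1/(k-e)}$ for the others, so that
$\prod_t\rho_t\le\rho^{1+\log d}$. Define
\[
  \delta_0=2r\lceil\Delta+\rho+d\rceil,\qquad
  \Gamma_t=\lceil400\,r\,d^2\rho_t\log\delta_t\rceil,\qquad
  \delta_{t+1}=\Gamma_t\,\delta_t .
\]
By induction, the system has size at most $\delta_t$ before round $t$, and this
round is a $\Gamma_t$-reduction. The numbers $\ell_t=\log\delta_t$ satisfy
$\ell_0=O(\lambda)$ and $\ell_{t+1}\le\ell_t+\log\ell_t+O(\lambda)$. Hence
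$\sqrt{\ell_{t+1}}\le\sqrt{\ell_t}+O(\lambda)$, and so $\ell_t\le\lambda^{O(1)}$
for all $t\le T$. Therefore $\Gamma_t\le\lambda^{O(1)}\rho_t$, and $\delta_T$
obeys the bound in the proposition.

The final system $\tilde g=(\tilde g_1,\dots,\tilde g_e)$ is an $E$-reduction of
$f$ on $X$, where $E=2r\prod_t\Gamma_t$ is even and $E\Delta\le\delta_T$. Since
all $\tilde g_\nu$ are bounded, (R2) yields a $c>0$ such that
$\tilde g_\nu\ge2c\,\pi_f^E$ for all $\nu$ wherever $f\ge0$. Put
$g_\nu=\tilde g_\nu-c\,\pi_f^E\in V_{\delta_T}$. Then ii) holds, and $f>0$
implies $g>0$. The rest of i), as well as iii), follows from (R1) for
$\tilde g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
The upper bound is Proposition \ref{prop:reduce} i) for $X=\Sp$, $e=d$ and
$\rho=1$, applied to the homogenized system. For the lower bound let
$f=\prod_{i=1}^\Delta(x_1-i)$ and suppose that
$\cP^\circ(f)=\cP^\circ(p_1,\dots,p_d)$. The non-zero polynomial
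$p_1\cdots p_d$ vanishes on the boundary of this set, which consists of
$\Delta$ hyperplanes. So its degree is at least $\Delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:closed}}

As in the classical argument, the number $d(d+1)/2$ arises from using $e$
polynomials in dimension $e$, for $e=d,\dots,1$. Because of Proposition
\ref{prop:reduce} iii), we can define the relevant subvarieties by the given
polynomials alone. This keeps the degrees singly exponential.

Besides B\'ezout's theorem we use two known facts about a reduced variety
$Y\subset\PP^d(\C)$ of pure dimension $e$ and degree $\kappa$.
\begin{enumerate}
\item[(F1)] $Y$ is the common zero set of homogeneous polynomials of degree at
most $\kappa$ (see \cite{He}). Summing the squares of their absolute values, we
get a non-negative form in $V_{2\kappa}$ which vanishes exactly at the real
points of $Y$.
\item[(F2)] The Hilbert function of $Y$ satisfies
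$\binom{n+e}{e}\le H_Y(n)\le\kappa\binom{n+e}{e}$. The lower bound comes from a
finite projection onto $\PP^e(\C)$, and the upper bound is due to Chardin
\cite{Ch}.
\end{enumerate}

\begin{lemma}\label{lem:type}
Let $Y$ be as above, with $e\ge1$, and invariant under complex conjugation.
Then the real points of $Y$, viewed as a subset of $\Sp$, form a set of type
$(e,d^{\,d}\kappa^{1+\log d})$.
\end{lemma}

\begin{proof}
We choose one polynomial for each $i=d-e,\dots,1$. Suppose that those chosen so
far have a common zero set of pure dimension $e+i$, and let $Z$ be one of its
irreducible components. For $n=\lfloor d\kappa^{1/i}\rfloor$ we get from (F2)
\[
  H_Z(n)\ge\binom{n+e+i}{e+i}\ge\Bigl(1+\frac nd\Bigr)^i\binom{n+e}{e}
  >\kappa\binom{n+e}{e}\ge H_Y(n).
\]
So not all homogeneous polynomials of degree $n$ that vanish on $Y$ vanish on
$Z$. The space of these polynomials is spanned by real ones. A generic real
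member vanishes identically on none of the components $Z$, and we choose it as
the next polynomial. The product of the degrees is at most
$\prod_{i=1}^{d-e}d\kappa^{1/i}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:closed}]
Let $f=(f_1,\dots,f_m)$ be a system of forms of size at most $\Delta$, and let
$S=\{x\in\Sp:f(x)\ge0\}$. For a point or a variety $Y$ let $I(Y)$ be the set of
all $i$ such that $f_i$ vanishes identically on $Y$. Put $\cY_d=\{\PP^d(\C)\}$,
and let $\cY_{e-1}$ be the set of irreducible components of all intersections
\[
   Y\cap\{f_i=0\},\qquad Y\in\cY_e,\quad i\notin I(Y).
\]
The members of $\cY_e$ have dimension $e$, they are permuted by complex
conjugation, and by B\'ezout's theorem their degrees sum to at most
$\Delta^{d-e}$. Let $X_e\subset\Sp$ be the set of real points of their union.
Then $\Sp=X_d\supset\dots\supset X_0$, the set $X_0$ is finite, and for $e\ge1$
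\begin{equation}\label{eq:strata}
  I(Y)=I(x)\quad\text{whenever }x\in X_e\setminus X_{e-1}
  \text{ lies on }Y\in\cY_e .
\end{equation}

Let $e\ge1$, and let $I$ be one of the sets $I(Y)$, $Y\in\cY_e$. By Lemma
\ref{lem:type}, the real points of the members $Y\in\cY_e$ with $I(Y)=I$ form a
set $X_{e,I}$ of type $(e,\rho)$, where $\rho=d^{\,d}\Delta^{d(1+\log d)}$. We
apply Proposition \ref{prop:reduce} to $X_{e,I}$ and the system
$(f_i)_{i\notin I}$, and obtain forms $g_{e,I,1},\dots,g_{e,I,e}$. Here
$\log\lambda=O(\log d+\log\log\Delta)$, so their degrees are at most
$\Delta^{O(d\log^2d)}$. By (F1) there is a non-negative form $w_{e,I}$ of degree
at most $2\Delta^d$ which vanishes exactly at the real points of the members
$Y\in\cY_e$ with $I(Y)\ne I$. We put
\[
   p_{e,\nu}=\sum_I w_{e,I}\,g_{e,I,\nu},\qquad1\le\nu\le e\le d .
\]
These $d(d+1)/2$ forms are non-negative on $S$. Let $x\in X_e\setminus X_{e-1}$
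and $x\notin S$. By \eqref{eq:strata} we have $x\in X_{e,I(x)}$, and
$w_{e,I}(x)$ is positive for $I=I(x)$ and zero for all other $I$. So Proposition
\ref{prop:reduce} iii) shows that $p_{e,\nu}(x)<0$ for some $\nu$.

It remains to cut off the finite set $B=X_0\setminus S$ without using a further
inequality. Let $p$ be the product of $p_{1,1}$ and a non-negative form in
$V_{2\Delta^d}$ with zero set $X_0$, and choose an even number $D$ with
$p\in V_D$ and $2\le D\le\Delta^{O(d\log^2d)}$. The form $p$ is non-negative on
$S$, zero on $X_0$, and negative on $T=X_1\setminus(X_0\cup S)$. By
\eqref{eq:strata}, the map $x\mapsto I(x)$ is locally constant on
$X_1\setminus X_0$, and hence so are the signs of all $f_i$. Therefore
$T\cup X_0$ is compact.

For $y\in B$ choose $i(y)$ with $f_{i(y)}(y)<0$ and a non-negative form
$w_y\in V_{2\Delta^d}$ with zero set $X_0\setminus\{\pm y\}$. Let
\[
   p'=\sum_{y\in B}f_{i(y)}\,w_y^E,\qquad E=D\,\Delta^{d-1}.
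\]
Then $p'$ is non-negative on $S$ and negative in a neighbourhood of $B$.
Consider a point $a\in X_0\cap S$. Near $a$, the curves in $\cY_1$ consist of
finitely many analytically parametrized branches. On each branch, $p$ either
vanishes identically or, by B\'ezout's theorem, vanishes at $a$ to order at most
$E$. The branches of the first kind do not meet $T$. Consequently
\[
   |p'(x)|\le K\|x-a\|^E\le K'|p(x)|\quad\text{for all $x\in T$ near $a$}.
\]
Outside these neighbourhoods of the points of $X_0$, the function $|p|$ has a
positive lower bound on $T$, by compactness. Hence, for large $K$, the form
$Kp+p'$ is negative on $T\cup B=X_1\setminus S$ and non-negative on $S$. Its
degree is at most $\Delta^{O(d\log^2d)}$, and together with the forms
$p_{e,\nu}$, $e\ge2$, it describes $S$.
\end{proof}

For the lower bound we start with a set modelled on the examples which show that
$d(d+1)/2$ is optimal (see \cite{Sch} and \cite[Section 10.4]{BCR}). Let
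$S_0\subset\R^d$ be defined by the $d(d+1)/2$ inequalities
\begin{equation}\label{eq:S0}
  x_1\ge0,\qquad x_1^2x_e^3\ge0,\qquad x_1^2x_e^2(x_i-e)\ge0
  \qquad(2\le e\le d,\ 1\le i<e).
\end{equation}
It contains the hyperplane $x_1=0$. Let $\Omega=(-d-1,d+1)^d$.

\begin{lemma}\label{lem:tight}
Let $g_1,\dots,g_{d(d+1)/2}$ be real analytic functions on $\Omega$ such that
$S_0\cap\Omega=\{x\in\Omega:g_\nu(x)\ge0\text{ for all }\nu\}$. Then
$g_\nu(0)=0$ for all $\nu$.
\end{lemma}

\begin{proof}
Let $L_e=\{x\in\Omega:x_{e+1}=\dots=x_d=0\}$. We first show, for $2\le e\le d$,
that at least $e$ of the functions vanish identically on $L_{e-1}$ but not on
$L_e$.

On $L_e$ we use the coordinates $y_i=x_i-e$, $i<e$, and $y_e=x_e$. Near $y=0$,
the set $S_0\cap L_e$ is the union of the hyperplane $y_e=0$ and the orthant
$y\ge0$. Let $g$ be one of the functions that does not vanish identically on
$L_e$. Let $b\,y^\gamma$ be the term of its Taylor series on $L_e$ for which
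$(\gamma_e,\dots,\gamma_1)$ is lexicographically smallest. For
$\eps\in\{\pm1\}^e$ and a large integer $Q$, consider the arc
$y_i=\eps_i\theta^{Q^i}$, where $\theta>0$ is small. On this arc $g$ has the
sign of $b\,\eps^\gamma$. The arc lies in $S_0$ if and only if
$\eps=(1,\dots,1)$, and in particular $b>0$.

If $\gamma_e=0$, then $b\,y^\gamma$ is also the smallest term of the restriction
of $g$ to $L_{e-1}$. This restriction is non-negative near $y=0$, and so
$\eps^\gamma=1$ for all $\eps$. Thus for each $\eps\ne(1,\dots,1)$ one of the
functions has $\gamma_e>0$ and $\eps^\gamma=-1$. It takes at least $e$
characters of $\{\pm1\}^e$ to have a trivial common kernel, so at least $e$
functions have $\gamma_e>0$. Being analytic, they vanish on all of $L_{e-1}$.

We have found $2+\dots+d=d(d+1)/2-1$ different functions that vanish on $L_1$.
The remaining one has to describe the set $x_1\ge0$ in $L_1$, and therefore it
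vanishes at the origin as well.
\end{proof}

We now make $n^{d-1}$ copies of $S_0$ and move all the copies of the origin onto
one line.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:closed}]
Let $\chi$ be $d+1$ times the Chebyshev polynomial of degree $n$. There are
disjoint open intervals $J_1,\dots,J_n\subset(-1,1)$, each of which is mapped by
$\chi$ onto $(-d-1,d+1)$ with non-vanishing derivative. Hence
\[
   \Phi(s,u_2,\dots,u_d)=(s,\chi(u_2),\dots,\chi(u_d))
\]
maps each of the $n^{d-1}$ boxes
$(-d-1,d+1)\times J_{i_2}\times\dots\times J_{i_d}$ bianalytically onto $\Omega$.
Each box contains one point $(0,\zeta)$ with $\Phi(0,\zeta)=0$. Choose a linear
function $\tau(u)=u_d+\sum_{i=2}^{d-1}\tau_iu_i$ which takes different values at
these $n^{d-1}$ points $\zeta$, and let
\[
   \Psi(s,u)=(s,su_2,\dots,su_{d-1},\tau(u)).
\]
Outside the hyperplane $s=0$ this map has the inverse $s=x_1$, $u_i=x_i/x_1$ for
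$1<i<d$, and $u_d=x_d-\sum_{i=2}^{d-1}\tau_ix_i/x_1$.

If $f$ is one of the polynomials in \eqref{eq:S0}, then $f\circ\Phi$ has degree
at most $3n$ in $u$ and total degree at most $3n+2$. Therefore
$\hat f=x_1^{4n}\cdot(f\circ\Phi\circ\Psi^{-1})$ is a polynomial of degree at
most $7n+2\le9n$ which is divisible by $x_1$. Let $t_0$ be an upper bound for
$|\tau|$ on $[-1,1]^{d-1}$, and let $S$ be defined by the $d(d+1)/2$
inequalities $\hat f\ge0$ together with $x_d+t_0\ge0$. For $(s,u)$ in any of the
boxes we have
\[
   \Psi(s,u)\in S\iff\Phi(s,u)\in S_0 .
\]
For $s\ne0$ this holds by construction, and for $s=0$ both sides are true.

Suppose that $S=\cP(p_1,\dots,p_{d(d+1)/2})$. For each box, Lemma
\ref{lem:tight} applies to the functions $p_\nu\circ\Psi\circ\Phi^{-1}$. It
shows that all $p_\nu$ vanish at $\Psi(0,\zeta)=(0,\dots,0,\tau(\zeta))$. These
are $n^{d-1}$ different points of the $x_d$-axis. If all $p_\nu$ had degree less
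than $n^{d-1}$, they would vanish on the whole axis. The axis would then be
contained in $S$, contrary to the inequality $x_d+t_0\ge0$.

Since $d(d+1)/2+1\le d^2$, the degrees in the definition of $S$ sum to at most
$9d^2n$. This gives the stated bound on $\overline D(d,\Delta)$.
\end{proof}

\section{Remarks}

The last proof depends on having no inequality to spare. With some more
inequalities we can do without irreducible components and use a much coarser
decomposition of the sphere.

\begin{proof}[Proof of Theorem \ref{thm:more} {\rm i)}]
Let $f=(f_1,\dots,f_m)$ be a system of forms of size at most $\Delta$, and let
$\delta_i=\deg f_i$. We may assume that no $f_i$ is constant, so that
$m\le\Delta$. Put $N=4d^2\Delta^2$. For a set $Z\subset\Sp$ let $H_Z(n)$ be the
dimension of the space of restrictions of $V_n$ to $Z$. Lemma \ref{lem:count}
with $L=1$ gives
\begin{equation}\label{eq:macaulay}
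   H_Z(n)\ge(n/N)^d\,H_Z(N)\quad\text{for even $n$ with }0<n\le N .
\end{equation}

Given $Z$, let $Y_i=\{x\in Z:f_i(x)\ne0\}$. Let $U_i\subset V_N$ be the space of
forms vanishing on $Y_i$, and let $w_i$ be the sum of the squares of a basis of
$U_i$. Put
\[
   Z_i=\{x\in Z:f_i(x)=w_i(x)=0\},\qquad Z'=Z_1\cup\dots\cup Z_m .
\]
All forms in $U_i+f_iV_{N-\delta_i}$ vanish on $Z_i$. Since $f_i$ has no zero on
$Y_i$, this space has codimension $H_{Y_i}(N)-H_{Y_i}(N-\delta_i)$ in $V_N$. By
\eqref{eq:macaulay}, applied to $Y_i$, the codimension is at most
$(d\delta_i/N)H_Z(N)$. Summing over $i$ we obtain
\begin{equation}\label{eq:shrink}
   H_{Z'}(N)\le\frac{d\Delta}{N}\,H_Z(N)=\frac{H_Z(N)}{2\sqrt N}.
\end{equation}

At a point of $Z\setminus Z'$, the form $f_i+w_i$ equals $f_i$ if $f_i\ne0$, and
it is positive otherwise. We apply Proposition \ref{prop:reduce} on $\Sp$ to the
system $(f_i+w_i)$, whose size is at most $2mN\le8d^2\Delta^3$. This gives $d$
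forms of degree at most $\Delta^3\omega(d,\Delta)$. They are non-negative
wherever $f\ge0$, and at every other point of $Z\setminus Z'$ one of them is
negative.

Now start with $Z=\Sp$, replace $Z$ by $Z'$, and do this $2d$ times. By
\eqref{eq:shrink} the final set has $H_Z(N)\le(N+1)^d/(4N)^d<1$, so it is
empty. Hence the $2d^2$ forms found along the way describe the set $f\ge0$.
\end{proof}

For polyhedra, all varieties of Section 4 are linear, and they can be separated
from each other by polynomials of low degree.

\begin{proof}[Proof of Theorem \ref{thm:more} {\rm ii)}]
Let $P=\cP(\ell_1,\dots,\ell_m)$ with polynomials $\ell_i$ of degree one. By a
flat we mean a non-empty intersection of some of the hyperplanes $\ell_i=0$,
including $\R^d$ itself. For a flat $Y$ let $I(Y)$ be the set of all $i$ with
$\ell_i=0$ on $Y$, and let $w_Y=\prod_{i\notin I(Y)}\ell_i^2$.

A flat $Y$ of dimension $e\ge1$ corresponds to a set of type $(e,1)$.
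Proposition \ref{prop:reduce}, applied to $(\ell_i)_{i\notin I(Y)}$, gives
polynomials $g_{Y,1},\dots,g_{Y,e}$. If $Y$ is a point outside $P$, let
$g_{Y,1}$ be an $\ell_i$ that is negative at $Y$. If $Y$ is a point of $P$, let
$g_{Y,1}=0$. The $d(d+1)/2+1$ polynomials
\[
   p_{e,\nu}=\sum_{\dim Y=e}w_Y\,g_{Y,\nu},\qquad
   0\le e\le d,\quad1\le\nu\le\max\{e,1\},
\]
are non-negative on $P$ and have degree at most $m\,\omega(d,m)$.

Let $x\notin P$, let $Y$ be the smallest flat containing $x$, and let
$e=\dim Y$. Then $w_Y(x)>0$, and $g_{Y,\nu}(x)<0$ for some $\nu$. If $Y'$ is a
flat of dimension $e$ with $w_{Y'}(x)\ne0$, then $I(Y)\subset I(Y')$. This means
$Y'\subset Y$, and so $Y'=Y$. Therefore $p_{e,\nu}(x)<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tradeoff}]
Each linear polynomial defining a facet divides one of the $p_i$
\cite[Proposition 2.1]{GH}, and so $lk\ge m$. For the upper bound let
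$m'=\lfloor k^{1-\eps}\rfloor$. If $k$ is large in terms of $d$ and $\eps$, then
$m'\ge4$ and $m'\omega(d,m')\le k$. In this case we split the facet
inequalities into $\lceil m/m'\rceil$ groups of at most $m'$ and apply Theorem
\ref{thm:more} ii) to each group. For the finitely many other values of $k$ we
use the $m$ linear inequalities.
\end{proof}

Finally we note that, although compactness was used repeatedly, none of our
bounds depends on the coefficients. Once $d$, $m$ and the degrees are fixed,
each of the theorems is a first order statement about ordered fields. By the
Tarski--Seidenberg principle they hold over every real closed field.

\section{Outlook}

Two gaps remain in the estimates. We do not know whether $D(d,\Delta)$ is
linear in $\Delta$ for fixed $d$. For closed sets, the factor $\log^2d$ in the
exponent comes from two harmonic sums, one in Lemma \ref{lem:type} and one in
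Proposition \ref{prop:reduce}. It would be interesting to know whether the true
exponent is $d-1$, and how many inequalities beyond $d(d+1)/2$ are needed before
it becomes bounded independently of $d$.

Gr\"otschel and Henk also asked for efficient algorithms. For fixed $d$, our
results show that there are descriptions by $d$, respectively $d(d+1)/2$,
polynomials with only polynomially many coefficients. We have not shown that
they can be found in polynomial time. The essential step, Proposition
\ref{prop:positive}, asks for a point in a convex set whose dimension is
polynomial for fixed $d$. What is missing is a bound on the bit size of such a
point and a fast way to compute it.

\end{document}
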